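\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{C_\ell^{(k)}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Tight cycle decompositions of hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lo, Piga and Sanhueza-Matamala proved that codegree $(2/3+o(1))n$, together with the obvious divisibility conditions, forces an $n$-vertex $k$-uniform hypergraph to decompose into tight cycles of any sufficiently large fixed length. We give a short proof of this theorem which needs neither iterative absorption nor the existence of designs.

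For $k\ge 4$, the same proof replaces $2/3$ by a constant which tends to $1/2$ as the cycles get longer. It follows that the codegree threshold for tight Euler tours is $1/2$ for every $k\ge4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ell>k\ge2$. The \emph{tight cycle} $\Cl$ is the $k$-uniform hypergraph (or \emph{$k$-graph}) on $\ell$ cyclically ordered vertices whose edges are the sets of $k$ consecutive vertices. A \emph{$\Cl$-decomposition} of a $k$-graph $H$ is a partition of its edges into copies of $\Cl$. If there is one, then $H$ is \emph{$\Cl$-divisible}: the number of edges is a multiple of $\ell$, and every vertex degree is a multiple of $k$.

For a $(k-1)$-set $S$, let $N_H(S)$ be the set of vertices which form an edge with $S$. The \emph{minimum codegree} $\delta(H)$ is the least value of $|N_H(S)|$. The \emph{decomposition threshold} $\delta_{\Cl}$ is the infimum of those $d$ for which every $\Cl$-divisible $k$-graph with $n$ vertices and $\delta(H)\ge dn$ has a $\Cl$-decomposition, provided that $n$ is large.

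For graphs, these thresholds were studied by Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. For every $k$, the existence of $F$-designs, in the form proved by Glock, K\"uhn, Lo and Osthus~\cite{GKLO}, gives $\delta_{\Cl}<1$. Joos and K\"uhn~\cite{JK} showed that the corresponding fractional threshold tends to $1/2$ as $\ell$ grows. In contrast, Piga and Sanhueza-Matamala~\cite{PS} found that $\delta_{C_\ell^{(3)}}=2/3$ for all large $\ell$. The upper bound was then extended to all uniformities.

\begin{theorem}[Lo, Piga and Sanhueza-Matamala~\cite{LPS}]\label{thm:LPS}
If $k\ge3$ and $\ell$ is sufficiently large in terms of $k$, then $\delta_{\Cl}\le2/3$.
\end{theorem}

We give a short proof of Theorem~\ref{thm:LPS}, and in fact of a stronger statement. Write $\delta^{(r)}(H)$ for the least size of $N_H(S_1)\cap\dots\cap N_H(S_r)$, where $S_1,\dots,S_r$ are $(k-1)$-sets, not necessarily distinct.

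\begin{theorem}\label{thm:main}
For all $k\ge3$ and $\alpha>0$ there is an $\ell_0$ such that the following holds whenever $\ell\ge\ell_0$, $\eps>0$ and $n$ is sufficiently large. Let $H$ be a $\Cl$-divisible $k$-graph on $n$ vertices with $\delta^{(2)}(H)\ge\alpha n$. If $k=3$, assume also that $\delta^{(3)}(H)\ge\eps n$. Then $H$ has a $\Cl$-decomposition.
\end{theorem}

If $\delta(H)\ge(2/3+\eps)n$, then $\delta^{(2)}(H)\ge n/3$ and $\delta^{(3)}(H)\ge3\eps n$. So Theorem~\ref{thm:LPS} follows by taking $\alpha=1/3$. Note that $\ell_0$ does not depend on $\eps$.

For $k\ge4$ we get more. Let $\delta^{(k)}_{\mathrm{cycle}}$ be the codegree threshold for a $k$-graph whose degrees are multiples of $k$ to decompose into tight cycles of arbitrary lengths. Let $\delta^{(k)}_{\mathrm{Euler}}$ be the threshold for it to have an \emph{Euler tour}, that is, a cyclic sequence of vertices whose windows of length $k$ list the edges, each exactly once. It is shown in~\cite[Theorem~1.5]{LPS} that
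\[
1/2\le\delta^{(k)}_{\mathrm{Euler}}=\delta^{(k)}_{\mathrm{cycle}}\le\inf_{\ell>k}\delta_{\Cl}.
\]
Since $\delta(H)\ge(1+\alpha)n/2$ implies $\delta^{(2)}(H)\ge\alpha n$, these inequalities and Theorem~\ref{thm:main} give the following.

\begin{corollary}\label{cor:euler}
If $k\ge4$, then $\delta^{(k)}_{\mathrm{Euler}}=\delta^{(k)}_{\mathrm{cycle}}=\lim_{\ell\to\infty}\delta_{\Cl}=1/2$.
\end{corollary}

This answers~\cite[Question~11.1]{LPS} in the negative. Glock, Joos, K\"uhn and Osthus~\cite{GJKO} had conjectured that $\delta^{(k)}_{\mathrm{Euler}}=1/2$ for all $k\ge3$. Thus the case $k=3$, disproved in~\cite{PS}, is the only one in which their conjecture fails. Corollary~\ref{cor:euler} is the only result here that relies on a statement from~\cite{LPS}.

\subsection{Proof ideas}
The proof in~\cite{LPS} uses iterative absorption. Its absorbers are assembled from several families of gadgets, with the help of the existence of $F$-designs. Its cover-down step is an induction on $k$ which passes through path decompositions and uses the fractional theorem of~\cite{JK}. We need none of these. Apart from textbook facts, we quote only a standard connecting lemma (Lemma~\ref{lem:connect}) and a standard nibble theorem (Theorem~\ref{thm:AY}).

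We follow the single-step scheme of Delcourt and Postle~\cite{DP}; see also Keevash~\cite{Kee}. We reserve a sparse random subgraph $X$ and build an \emph{omni-absorber} $A$, which can absorb every divisible subgraph of $X$. We then pack cycles into almost all of the rest, and use $X$ to cover what the packing misses. Three arguments make this short.

First, as in~\cite{PS,LPS}, a bounded subgraph is easy to absorb once its edges are ordered so that they form closed trails. We record the failure of an ordering to have this property as an element of an abelian group, and factor out all the failures that can be repaired. A short calculation in the quotient shows that only the degrees modulo $k$ survive. This replaces the balancing, focusing and untangling procedures of~\cite{LPS}, and shows why $k=3$ is exceptional.

Second, divisibility concerns only vertex degrees and the number of edges. Hence, by passing small `tokens' between the edges of $X$, we can cut any divisible subgraph of $X$ into bounded divisible pieces, for which absorbers are prepared in advance. This replaces the vortex and the cover-down step.

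Third, a stationary random walk uses all edges equally, and closing up a long walk disturbs this only slightly. A fixed point argument removes the disturbance and gives the input for the nibble.

\subsection{Organisation}
Section~\ref{sec:main} states the key lemmata and derives Theorem~\ref{thm:main} from them. Section~\ref{sec:patch} deals with placing many small structures edge-disjointly. The omni-absorber is built in Sections~\ref{sec:switch}--\ref{sec:omni}, and the approximate decomposition in Section~\ref{sec:packing}. Section~\ref{sec:remarks} contains a closing question.

\subsection{Notation}
From now on $k\ge3$ is fixed, and all constants may depend on it. The words \emph{divisible} and \emph{decomposable} refer to $\Cl$. We identify a $k$-graph with its edge set, write $\Delta(H)$ for the largest value of $|N_H(S)|$, and abbreviate $S\cup\{v\}$ to $S+v$. We let $[n]=\{1,\dots,n\}$ and $\Z_k=\Z/k\Z$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

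An $n$-vertex $k$-graph $H$ is \emph{$\alpha$-rich} if
\[
\delta^{(3)}(H)\ge\alpha n\quad\text{when }k=3,\qquad\qquad \delta^{(2)}(H)\ge\alpha n\quad\text{when }k\ge4.
\]
A large $\alpha$-rich $k$-graph stays $\alpha/2$-rich if boundedly many edges are deleted. So bounded structures which exist in all large rich $k$-graphs can be found one after another, edge-disjointly. We use this without comment.

A \emph{$j$-tuple} is a sequence of $j$ distinct vertices. We call $(k-1)$-tuples \emph{nodes}, and view a $k$-tuple $v_1\dotsb v_k$ as an \emph{arc} from the node $v_1\dotsb v_{k-1}$ to the node $v_2\dotsb v_k$. The arcs of $H$ are all orderings of its edges, and a \emph{walk} in $H$ is a directed walk along these arcs. Thus a walk of length $t\ge k$ from $\bx$ to $\by$ is described by a vertex sequence $\bx\mathbf{w}\by$, where $\mathbf{w}$ consists of $t-k+1$ \emph{inner} vertices. Each edge of the walk contains an inner vertex.

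\section{Absorption and proof of the main result}\label{sec:main}

We begin with the connecting lemma, which goes back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. For $t=k^2-k$ it is~\cite[Lemma~2.3]{JK}, where it is phrased for arcs instead of nodes and the proof is credited to Reiher. For larger $t$, make the first steps greedily.

\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $t\ge k^2-k$ and $1/n\ll\rho\ll\alpha,1/t$. If $H$ is an $n$-vertex $k$-graph with $\delta^{(2)}(H)\ge\alpha n$, then for any nodes $\bx$ and $\by$ there are at least $\rho n^{t-k+1}$ walks of length $t$ from $\bx$ to $\by$ in $H$.
\end{lemma}

Only $O(n^{t-k})$ of these walks repeat an inner vertex or have one in a given bounded set. So in a bounded construction we can always choose a \emph{fresh} walk: one whose inner vertices are distinct and have not appeared before. All its edges are then new as well. In particular, if $\ell>k^2-k$, then any $k$-tuple can be completed to a copy of $\Cl$ by a fresh walk of length $\ell-1$.

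The next two lemmata provide the approximate decomposition and the omni-absorber.

\begin{lemma}[Packing lemma]\label{lem:packing}
Let $1/\ell\ll\alpha$ and $1/n\ll\gamma,\alpha,1/\ell$. Every $n$-vertex $k$-graph $H$ with $\delta^{(2)}(H)\ge\alpha n$ has a decomposable subgraph $P$ with $\Delta(H-P)\le\gamma n$.
\end{lemma}

\begin{lemma}[Omni-absorber lemma]\label{lem:omni}
Let $\ell>2(k^2-k)$ and $1/n\ll p\ll\eps,1/\ell$. Let $H$ be an $\eps$-rich $k$-graph on $n$ vertices. Let $X\subseteq H$ be a spanning subgraph with $\Delta(X)\le pn$ which is $\beta$-rich for some $\beta>0$. Then there is an $A\subseteq H-X$ with $\Delta(A)\le\eps n/8$ such that $A\cup L$ is decomposable for every divisible $L\subseteq X$.
\end{lemma}

The last lemma gives each edge of a sparse $k$-graph its own small rich subgraphs to work in. Let $G$ and $X$ be $k$-graphs on the same vertex set, where $G$ is $\beta$-rich. For every $e\in X$ we keep a set of vertices $B_e$, the \emph{bag} of $e$, which is initially equal to $e$. A \emph{request} consists of
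\begin{itemize}
\item one or two bags,
\item a set $R$ contained in each of these bags, and
\item an integer $m$ which is sufficiently large in terms of $\beta$ and $|R|$.
\end{itemize}
To \emph{serve} the request, we choose a set $Y$ of $m$ vertices outside these bags, add $Y$ to each of them, and return the \emph{patch} $G[R\cup Y]-G[R]$, a $k$-graph with vertex set $R\cup Y$. A request may depend on how earlier ones were served.

\begin{lemma}[Patch lemma]\label{lem:patch}
Let $1/n\ll\eta\ll\beta,1/M$. Let $G$ and $X$ be as above, with $n$ vertices and $\Delta(X)\le\eta^kn$. Any sequence of requests which keeps all bags of size at most $M$ can be served so that
\begin{enumerate}[label={\rm(\roman*)}]
\item every patch is $\beta/2$-rich,
\item the patches are edge-disjoint from each other and from $X$, and
\item every $(k-1)$-set lies in at most $2\eta n$ bags.
\end{enumerate}
\end{lemma}

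\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell_0>2(k^2-k)$ so that Lemma~\ref{lem:packing} applies to $\alpha/2$ and every $\ell\ge\ell_0$. We may assume that $\eps\le\alpha$, so $H$ is $\eps$-rich. Take
\[
1/n\ll\eta\ll1/m\ll p\ll\eps,1/\ell,\qquad\text{and put}\qquad \beta=p^3\eps/16.
\]

\step{Step 1: The reserve and the omni-absorber.}
Put each edge of $H$ into $X$ independently with probability $p/2$. The common neighbours in $H$ of up to three given $(k-1)$-sets remain common neighbours in $X$ independently, each with probability at least $p^3/8$. By Chernoff's bound, we can fix an outcome in which $X$ is $\beta$-rich and $\Delta(X)\le pn$. Let $A$ be given by Lemma~\ref{lem:omni}. Taking $L=\emptyset$ there shows that $A$ is decomposable.

\step{Step 2: Covering everything else.}
The $k$-graph $H'=H-X-A$ has $\delta^{(2)}(H')\ge\alpha n/2$. By Lemma~\ref{lem:packing}, it is the disjoint union of a decomposable $k$-graph and a leftover $L_0$ with $\Delta(L_0)\le\eta^kn$. Apply Lemma~\ref{lem:patch} with $X$ and $L_0$ in place of $G$ and $X$, and with $M=k+m$. For each $e\in L_0$ make one request, with bag $B_e$, set $R=e$ and size $m$. By Lemma~\ref{lem:connect}, the resulting patch completes $e$ to a copy of $\Cl$. These copies are edge-disjoint. So we have found a decomposable subgraph of $H-A$ which contains all of $H'$.

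\step{Step 3: Absorbing.}
Let $L\subseteq X$ be the set of edges of $H-A$ which are still uncovered. It arises from the divisible $k$-graph $H$ by removing edge-disjoint decomposable subgraphs, so it is divisible. Hence $A\cup L$ is decomposable, and this completes a decomposition of $H$.
\end{proof}

\section{Patch lemma}\label{sec:patch}

The proof combines two familiar ideas: greedy embedding which avoids overloaded sets (compare~\cite{DP}), and the fact that bounded random samples inherit degree conditions (see for instance~\cite{Lang}).

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
For $0\le j\le k$, call a $j$-set \emph{heavy} if it lies in at least $(\eta n)^{k-j}$ bags. In particular, a $k$-set is heavy as soon as it lies in one bag. We maintain the following invariant, which includes~(iii):
\begin{equation}\label{eq:load}
\text{for $0\le j<k$, every $j$-set lies in at most $2(\eta n)^{k-j}$ bags.}
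\end{equation}
It holds at the start, when a $j$-set lies in at most $n^{k-1-j}\Delta(X)\le\eta^kn^{k-j}$ bags. Given a request, let $B$ be the union of its bags. It suffices to find a set $Y$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item no heavy subset of $B\cup Y$ meets $Y$, and
\item the patch is $\beta/2$-rich.
\end{enumerate}
Indeed, only subsets of $B\cup Y$ which meet $Y$ enter new bags, and each enters at most two. So (a) preserves~\eqref{eq:load}. Also, by~(a), no edge of the new patch was in a bag before, whereas every edge of $X$ or of an earlier patch was. This gives~(ii).

Draw $Y=\{y_1,\dots,y_m\}$ at random from the vertices outside $B$, one vertex at a time. Note that $|B\cup Y|\le2M$. By~\eqref{eq:load}, for any set $S$ of size $j<k$, the number of $v\notin S$ for which $S+v$ is heavy is at most
\[
M\cdot2(\eta n)^{k-j}/(\eta n)^{k-j-1}=2M\eta n.
\]
If (a) fails, then $S+y_i$ is heavy for some $i$ and some $S\subseteq B\cup\{y_1,\dots,y_{i-1}\}$ with $|S|<k$. This has probability at most $M\cdot2^{2M}\cdot2M\eta n/(n-2M)\le1/3$.

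For (b), specify two $(k-1)$-sets (three if $k=3$) by their positions in $R\cup\{y_1,\dots,y_m\}$, and condition on their vertices. The rest of $Y$ is a uniformly random set of at least $m-3k$ of the remaining vertices outside $B$. At least a proportion $0.9\beta$ of those vertices are common neighbours in $G$ of the specified sets. By the hypergeometric Chernoff bound, $Y$ contains at least $\beta(m+|R|)/2$ common neighbours, except with probability $e^{-\Omega(\beta^2m)}$. These are also common neighbours in the patch. There are at most $(m+|R|)^{3k}$ choices of positions, and $m$ is large, so (b) fails with probability at most $1/3$. Hence a suitable $Y$ exists.
\end{proof}

\section{Absorbers I: switches}\label{sec:switch}

In this section all vertices lie in $\N$. We work in the free abelian group with one generator $[\bx]$ for each node $\bx$. The \emph{boundary} of an arc is
\[
\partial(v_1\dotsb v_k)=[v_1\dotsb v_{k-1}]-[v_2\dotsb v_k].
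\]
An \emph{orientation} of a $k$-graph is a choice of one arc for each of its edges, and its boundary is the sum of the boundaries of these arcs. So the boundary is zero exactly when the chosen arcs form a digraph in which every node has equal in- and outdegree. The boundary plays the part of the residual digraph of~\cite{LPS}.

A \emph{switch for $z$} is a $k$-graph with two orientations $J_1$ and $J_2$ such that $\partial J_1-\partial J_2=z$. We call $z$ \emph{null} if, for every $\alpha>0$, there is a $c$ such that every $\alpha$-rich $k$-graph on $[n]$ with $n\ge c$ contains a switch for $z$ with at most $c$ edges.

A switch for $z$ is also one for $-z$, and the union of edge-disjoint switches for $z$ and $z'$ is one for $z+z'$. Hence the null elements form a subgroup. We write $\equiv$ for congruence modulo this subgroup. Note also that, by relabelling, the same $c$ works for every copy of $z$ on vertices of $[n]$.

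\begin{lemma}[Switching lemma]\label{lem:switch}
If all degrees of a $k$-graph $L$ are multiples of $k$, then the boundary of any orientation of $L$ is null.
\end{lemma}

We prove this by finding out how the class of a node changes when one of its vertices is replaced. The differences which appear below correspond to the basic and swapper gadgets of~\cite[Section~6]{LPS}, and the weights in~\eqref{eq:linear} to~\cite[Proposition~7.2]{LPS}.

\subsection{Replacing one vertex}
Fix distinct vertices $x$ and $y$. For a $(k-2)$-tuple $\bt=t_1\dotsb t_{k-2}$ which avoids them, and $i\in[k-1]$, let
\[
D_i(\bt)=[t_1\dotsb t_{i-1}\,x\,t_i\dotsb t_{k-2}]-[t_1\dotsb t_{i-1}\,y\,t_i\dotsb t_{k-2}].
\]
Put $D_0(\bt)=D_k(\bt)=0$.

Let $s_1\dotsb s_{k-1}$ be an ordering of a set $S$ which avoids $x$ and $y$, and let $i\in[k]$. Inserting $x$ or $y$ so that it takes position $i$ gives two arcs, whose boundaries differ by $D_i(s_1\dotsb s_{k-2})-D_{i-1}(s_2\dotsb s_{k-1})$. In particular, for any $(k-2)$-tuple $\bt$ in $S$, we can order $S+x$ and $S+y$ so that the difference is $D_1(\bt)$. Comparing these two options, we see that
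\begin{equation}\label{eq:basic}
\{S+x,\,S+y\}\ \text{ is a switch for }\ D_i(s_1\dotsb s_{k-2})-D_{i-1}(s_2\dotsb s_{k-1})-D_1(\bt).
\end{equation}

\begin{claim}\label{clm:first}
The class of $D_1(\bt)$ does not depend on the order of $\bt$. Moreover, $D_i(\bt)\equiv iD_1(\bt)$ for all $i\in[k]$.
\end{claim}

\begin{proof}
Let $H$ be a large $\alpha$-rich $k$-graph on $[n]$, and let $T$ be the set of entries of $\bt$. Pick a common neighbour $w$ of $T+x$ and $T+y$. Then \eqref{eq:basic}, with $S=T+w$ and $i=1$, gives the first assertion.

For the second we use induction on $i$, the case $i=1$ being trivial. Let $i\ge2$ and write $\bt=a\br$, where $\br$ is a possibly empty tuple with underlying set $R$. Define a graph $G$ on $[n]\setminus(R+x+y)$ by joining $u$ and $v$ when both $R+u+v+x$ and $R+u+v+y$ are edges of $H$. By~\eqref{eq:basic}, this pair of edges is a switch for $D_1(\br u)-D_1(\br v)$. Different edges of $G$ give disjoint pairs.

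The minimum degree of $G$ is at least $\alpha n$, so $\sum_v|N_G(v)\cap N_G(a)|\ge\alpha^2n^2$. By convexity, some $k$ neighbours of $a$ have $\Omega(n)$ common neighbours. Thus $a$ lies in a copy of $K_{k,k}$. Inside this copy we find an edge $ab$ and $i-1$ paths of length three from $b$ to $a$, all edge-disjoint. Now consider three switches.
\begin{itemize}
\item By~\eqref{eq:basic} for the ordering $a\br b$, the edge $ab$ gives a switch for $D_i(a\br)-D_{i-1}(\br b)-D_1(\br a)$.
\item The paths together give a switch for $(i-1)\bigl(D_1(\br b)-D_1(\br a)\bigr)$.
\item By induction, the rest of $H$ contains a switch for $D_{i-1}(\br b)-(i-1)D_1(\br b)$, whose size is bounded independently of $b$ and $n$.
\end{itemize}
Their union is a bounded switch for $D_i(a\br)-iD_1(\br a)$. As $D_1(\br a)\equiv D_1(a\br)$, we are done.
\end{proof}

Let $d_T(x,y)$ denote the class of $[x\bt]-[y\bt]$, where $\bt$ is any ordering of $T$. Claim~\ref{clm:first} says that putting $x$ instead of $y$ in position $i$ of a node, whose other entries form the set $T$, adds $i\,d_T(x,y)$ to its class. The case $i=k$ says that $k\,d_T(x,y)=0$.

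\subsection{Replacing two vertices}
The next claim is where the cases $k=3$ and $k\ge4$ differ.

\begin{claim}\label{clm:second}
The class $d_T(x,y)$ does not depend on $T$.
\end{claim}

\begin{proof}
It is enough to compare two sets $T=R+a$ and $T=R+b$. Let
\[
Q=d_{R+a}(x,y)-d_{R+b}(x,y)\qquad\text{and}\qquad Q'=d_{R+x}(a,b)-d_{R+y}(a,b).
\]
We must show that $Q=0$. Fix distinct $i,j\in[k-1]$. Let $f(u,v)$ be the class of the node with $u$ in position $i$, with $v$ in position $j$, and with $R$ in the other positions in some fixed order. Evaluating $f(x,a)-f(y,a)-f(x,b)+f(y,b)$ in two ways by Claim~\ref{clm:first}, we get
\begin{equation}\label{eq:ij}
iQ=jQ'\qquad\text{for all distinct }i,j\in[k-1].
\end{equation}
If $k\ge4$, then $Q=3Q'=2Q$, and so $Q=0$.

If $k=3$, then \eqref{eq:ij} gives $Q=2Q'$, so it suffices to show that $Q=Q'$. Write $\sigma(u,v)=[uv]-[vu]$. A single edge $\{u,v,w\}$ is a switch for
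\[
\partial(uvw)-\partial(vuw)=\sigma(u,v)+[uw]-[vw].
\]
In a rich $3$-graph, the three pairs in any triple $u_1u_2u_3$ have a common neighbour $w$. Adding up the three switches through $w$ shows that $\sigma(u_1,u_2)+\sigma(u_2,u_3)+\sigma(u_3,u_1)\equiv0$. Now $Q-Q'$ is the class of $\sigma(x,a)+\sigma(a,y)+\sigma(y,b)+\sigma(b,x)$, which is the sum of these expressions for the triples $xay$ and $ybx$. Hence $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Fix a vertex $o$. Let $h(o)=0$, and for $x\ne o$ let $h(x)=d_T(x,o)$, which by Claim~\ref{clm:second} is the same for all $T$ avoiding $x$ and $o$. Then $kh(x)=0$ and $d_T(x,y)=h(x)-h(y)$. By Claim~\ref{clm:first}, the class
\begin{equation}\label{eq:linear}
[v_1\dotsb v_{k-1}]-\sum_{i\in[k-1]}i\,h(v_i)
\end{equation}
does not change when one entry of the node is replaced. So it is the same for all nodes. Consequently, the class of $\partial(v_1\dotsb v_k)$ is
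\[
h(v_1)+\dots+h(v_{k-1})-(k-1)h(v_k)=h(v_1)+\dots+h(v_k).
\]
The boundary of any orientation of $L$ therefore has class $\sum_v\deg_L(v)h(v)=0$.
\end{proof}

\section{Absorbers II: bounded leftovers}\label{sec:absorber}

An \emph{absorber} for $L$ is a $k$-graph $A$, edge-disjoint from $L$, such that both $A$ and $A\cup L$ are decomposable. To build one, we extend $L$ to a closed trail and then exchange this trail for a decomposable one. The exchange uses the transformer of~\cite{PS} and~\cite[Section~8]{LPS}, a hypergraph version of an idea from~\cite{BKLO}.

\begin{lemma}[Absorber lemma]\label{lem:absorber}
Let $\ell>2(k^2-k)$ and $1/n\ll1/c\ll\alpha,1/\ell,1/r$. Let $H$ be an $\alpha$-rich $k$-graph on $n$ vertices, and let $L$ be a divisible $k$-graph on at most $r$ vertices of $H$. Then $H$ contains an absorber for $L$ with at most $c$ edges.
\end{lemma}

\begin{proof}
We may assume that $L$ is non-empty. Every object below has size bounded in terms of $\alpha$, $\ell$ and $r$, so Lemma~\ref{lem:connect} supplies all the fresh walks we ask for.

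\step{Step 1: Extending $L$ to a closed trail.}
Fix an orientation $\vec L$ of $L$. By Lemma~\ref{lem:switch}, there is a bounded $J\subseteq H-L$ with orientations $J_1$ and $J_2$ such that $\partial J_1-\partial J_2=\partial\vec L$. Complete each arc of $J_1$ to a copy of $\Cl$ by a fresh walk, and let $K$ be the set of arcs of these walks. Then $\partial K=-\partial J_1$, so $\vec L\cup J_2\cup K$ has boundary zero.

To make this digraph connected, take a node $\mathbf{o}$ of new vertices. For each component, join one of its nodes to $\mathbf{o}$ and back by two fresh walks of total length $\ell$. Let $F$ consist of $J$, the edges of $K$ and these further cycles. Then $F$ is decomposable. By Euler's theorem for digraphs, some closed walk $\bx_0\bx_1\dotsb\bx_q$, with $\bx_q=\bx_0$, uses each edge of $L\cup F$ exactly once. Here $q=|L|+|F|$ is a multiple of $\ell$.

\step{Step 2: Exchanging the trail.}
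Take another node of new vertices, and let $F'$ be the union of $q/\ell$ fresh closed walks of length $\ell$ through it. Then $F'$ is decomposable and vertex-disjoint from $L\cup F$, and some closed walk $\by_0\by_1\dotsb\by_q$ uses each of its edges exactly once. For each $j\in\Z_q$ choose fresh walks
\[
P_j\text{ of length }k^2-k\text{ from }\bx_{j+1}\text{ to }\by_j,\qquad Q_j\text{ of length }\ell-1-(k^2-k)\text{ from }\by_j\text{ to }\bx_j.
\]
Let $T$ be their union. The arc from $\bx_j$ to $\bx_{j+1}$ forms a copy of $\Cl$ with $P_j$ and $Q_j$, so $L\cup F\cup T$ is decomposable. The arc from $\by_j$ to $\by_{j+1}$ forms a copy of $\Cl$ with $Q_{j+1}$ and $P_j$, so $F'\cup T$ is decomposable. Hence $F\cup F'\cup T$ is an absorber for $L$.
\end{proof}

\section{Absorbers III: proof of Lemma~\ref{lem:omni}}\label{sec:omni}

The \emph{type} of a $k$-graph $F$ on $V=V(H)$ is
\[
\tau(F)=(\deg_F\bmod k,\ |F|\bmod\ell)\in\Z_k^V\times\Z_\ell.
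\]
Types add under edge-disjoint unions, and $F$ is divisible exactly when $\tau(F)=0$. Fix an order on $V$. A \emph{label} is either a pair of vertices or the empty set. With $\one_u$ denoting the indicator vector of $u$, put
\[
\tau_{\{u,v\}}=(\one_u-\one_v,\,0)\quad\text{for }u<v,\qquad\text{and}\qquad\tau_\emptyset=(0,1).
\]
For a label $\pi$, a \emph{$\pi$-token} is a $k$-graph of type $\tau_\pi$.

Every large rich $k$-graph whose vertex set contains $\pi$ has a $\pi$-token with at most $\ell+1$ edges. For $\pi=\emptyset$, take a tight cycle of length $\ell+1$. For $\pi=\{u,v\}$, take a $(k-1)$-set $S$ such that $S+u$ and $S+v$ are edges, complete $S+v$ to a copy of $\Cl$ avoiding $u$, and replace the edge $S+v$ by $S+u$.

The following claim will tell us how to distribute tokens among the edges of $X$.

\begin{claim}\label{clm:flow}
Let $X$ be as in Lemma~\ref{lem:omni} and let $L\subseteq X$ be divisible. There are integers $a_{e,\pi}$, indexed by the edges $e\in X$ and the labels $\pi\subseteq e$, such that
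\[
\sum_{\pi\subseteq e}a_{e,\pi}\tau_\pi=\tau(L\cap\{e\})\ \text{ for every }e,\qquad\text{and}\qquad\sum_{e\supseteq\pi}a_{e,\pi}\tau_\pi=0\ \text{ for every }\pi.
\]
\end{claim}

\begin{proof}
Let $a_{e,\emptyset}$ be $1$ for $e\in L$ and $0$ otherwise. Since $\ell$ divides $|L|$, this settles the second coordinate.

For the first, consider \emph{flows}, that is, $\Z_k$-linear combinations of symbols $\langle u,v\rangle=-\langle v,u\rangle$ with $u\ne v$. The \emph{excess} of $\langle u,v\rangle$ is $\one_u-\one_v$, and we extend this linearly. For $e=\{v_1,\dots,v_k\}\in L$, let $\phi_e=\sum_{i\ge2}\langle v_i,v_1\rangle$. Its excess is $\sum_{v\in e}\one_v$, because we work modulo $k$. For $e\in X-L$, let $\phi_e=0$.

As $L$ is divisible, $\sum_e\phi_e$ has excess zero. Hence it is a sum of \emph{triangles} $\langle u,v\rangle+\langle v,w\rangle+\langle w,u\rangle$. (Subtracting triangles through a fixed vertex leaves a flow on a star, and such a flow vanishes if its excess does.) We may assume that each of these triangles lies inside an edge of $X$. For $k\ge4$ this is automatic, since $X$ is rich. For $k=3$, the three sides of a triangle have a common neighbour in $X$, so it is a sum of three triangles which lie in edges of $X$.

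Subtract each triangle from $\phi_e$, for one edge $e$ which contains it. Every $\phi_e$ keeps its excess and is still supported inside $e$, and now $\sum_e\phi_e=0$. For $u<v$, let $a_{e,\{u,v\}}$ represent the coefficient of $\langle u,v\rangle$ in $\phi_e$.
\end{proof}

The tokens will form a \emph{refiner} in the sense of~\cite{DP}, and passing remainders along a list is in the spirit of the $1$-uniform construction given there.

\begin{proof}[Proof of Lemma~\ref{lem:omni}]
Let $\eta=p^{1/k}$ and choose $\eta\ll1/m_2\ll1/m_1\ll\eps,1/\ell$. Put $r=k+2\bigl(\binom k2+1\bigr)m_1$. We apply Lemma~\ref{lem:patch} with $G=H$, $\beta=\eps$ and $M=r+m_2$.

\step{Step 1: Placing tokens.}
For each label $\pi$, list the edges of $X$ which contain $\pi$ in any order. For every two consecutive edges $e,e'$ of this list, make a request with bags $B_e$ and $B_{e'}$, set $R=\pi$ and size $m_1$. Find $k\ell$ edge-disjoint $\pi$-tokens in the patch. We say that these are \emph{shared} by $e$ and $e'$.

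Each edge of $X$ takes part in at most two requests per label it contains, so all bags now have size at most $r$. Let $Z_e$ be the union of $\{e\}$ and all the tokens that $e$ shares with other edges. All vertices of $Z_e$ lie in $B_e$.

\step{Step 2: Placing absorbers.}
For each $e\in X$, make a request with bag $B_e$, set $R=B_e$ and size $m_2$. The $k$-graph $Z_e$ has at most $2^{r^k}$ divisible subgraphs. Using Lemma~\ref{lem:absorber}, find edge-disjoint absorbers in the patch, one for each of them.

Let $A$ be the union of all tokens and all absorbers. By Lemma~\ref{lem:patch}(ii), these are edge-disjoint from each other and from $X$. Every edge of $A$ lies in a bag, so Lemma~\ref{lem:patch}(iii) gives $\Delta(A)\le2M\eta n\le\eps n/8$.

\step{Step 3: Absorbing.}
Let $L\subseteq X$ be divisible, and take the integers from Claim~\ref{clm:flow}. Consider a label $\pi$ with list $e_1,\dots,e_s$, and write $a_j=a_{e_j,\pi}$. For $j<s$, let $t_j\in\{0,\dots,k\ell-1\}$ be congruent to $-(a_1+\dots+a_j)$ modulo $k\ell$. Of the $\pi$-tokens shared by $e_j$ and $e_{j+1}$, give $t_j$ to $e_j$ and the other $k\ell-t_j$ to $e_{j+1}$. Since $k\ell\tau_\pi=0$ and $(a_1+\dots+a_s)\tau_\pi=0$, the $\pi$-tokens given to $e_j$ have total type $-a_j\tau_\pi$, for every $j\in[s]$.

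Do this for all labels. Let $L_e\subseteq Z_e$ be the union of $L\cap\{e\}$ and the tokens given to $e$. Then
\[
\tau(L_e)=\tau(L\cap\{e\})-\sum_{\pi\subseteq e}a_{e,\pi}\tau_\pi=0,
\]
so $L_e$ is divisible. The $k$-graphs $L_e$ partition the union of $L$ and all tokens. Each $L_e$ is decomposable together with the absorber prepared for it in Step~2, and every other absorber is decomposable by itself. Hence $A\cup L$ is decomposable.
\end{proof}

\section{Packing lemma}\label{sec:packing}

We use the following special case of a theorem of Alon and Yuster~\cite[Theorem~1.2]{AY}. It also follows from~\cite{EGJ}.

\begin{theorem}[Alon and Yuster]\label{thm:AY}
Let $1/D\ll\xi\ll\gamma,1/\ell,1/k$. Let $\mathcal F$ be an $\ell$-graph on at most $D^{2k}$ vertices in which every vertex lies in $(1\pm\xi)D$ edges and any two vertices lie together in at most $\sqrt D$ edges. Let $\mathcal U$ be a family of at most $D^{2k}$ vertex sets, each of size at least $D$. Then $\mathcal F$ has a matching which misses at most $\gamma|U|$ vertices of each $U\in\mathcal U$.
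\end{theorem}

As in~\cite{PS,LPS}, we apply this to cycles sampled from a fractional decomposition. Joos and K\"uhn~\cite{JK} obtain an exact fractional decomposition from rapidly mixing random walks. An almost exact one is enough here, and for this stationarity suffices.

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Let $t=k^2-k$, and let $\rho$ be given by Lemma~\ref{lem:connect} for $\alpha$ and $t$. As $1/\ell\ll\alpha$, we may assume that $s=\ell-t$ is at least $2t/\rho$. Implicit constants below depend on $\alpha$ and $\ell$.

\step{Step 1: A random closed walk.}
Let $u\in[1/2,1]^H$ be a weighting of the edges. Give each arc the weight of its edge, and let $Z$ be the total weight of all arcs. At any node $\bx$, the incoming arcs have the same total weight as the outgoing arcs. Call it $u(\bx)$, and note that $\alpha n/2\le u(\bx)\le n$. The random walk which follows arcs with probability proportional to their weight thus has $u(\bx)/Z$ as a stationary distribution.

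Start at a node $\bx$ drawn from this distribution and make $s$ steps, reaching a node $\by$. Then return to $\bx$ along a walk of length $t$, chosen uniformly at random. This gives a random closed walk of length $\ell$, and the probability of any one outcome is at most
\begin{equation}\label{eq:atom}
\frac nZ\cdot\Bigl(\frac2{\alpha n}\Bigr)^s\cdot\frac1{\rho n^{t-k+1}}=O\bigl(n^{k-\ell}/Z\bigr).
\end{equation}

Fix an arc, belonging to an edge $e$. By stationarity, each of the first $s$ steps uses this arc with probability $u(e)/Z$. Now consider one of the last $t$ steps. The return walk has $(k-1)^2\ge k-1$ inner vertices, so this step takes some number $j\le k-1$ of its vertices from just one of $\bx$ and $\by$, and the other $k-j$ are inner vertices. Both $\bx$ and $\by$ have the stationary distribution, so the $j$ vertices agree with our arc with probability at most $n^{k-1-j}\cdot n/Z$. Given $\bx$ and $\by$, the other $k-j$ agree with probability at most $1/(\rho n^{k-j})$. So the step uses our arc with probability at most $1/(\rho Z)$.

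Summing over the steps and the $k!$ arcs of $e$, the expected number of uses of $e$ is
\[
\frac{s\,k!}Z\bigl(u(e)+b_u(e)\bigr),\qquad\text{where}\quad0\le b_u(e)\le\frac t{\rho s}\le\frac12.
\]

\step{Step 2: Choosing the weights.}
The map $u\mapsto\one-b_u$ is continuous and sends the cube $[1/2,1]^H$ to itself. Let $u$ be a fixed point, which exists by Brouwer's theorem. Then every edge is used $s\,k!/Z$ times in expectation.

For a copy $C$ of $\Cl$ in $H$, let $\omega(C)$ be $Z/(s\,k!)$ times the probability that the closed walk traces $C$. By~\eqref{eq:atom}, $\omega(C)=O(n^{k-\ell})$. A closed walk of length $\ell$ is a cyclic sequence of $\ell$ vertices, and it traces a copy of $\Cl$ unless it repeats a vertex. Only $O(n^{\ell-k-1})$ closed walks use a given edge and repeat a vertex, and only $O(n^{\ell-k-1})$ use two given edges. So, for all distinct $e,f\in H$,
\[
\sum_{C\ni e}\omega(C)=1-O(1/n)\qquad\text{and}\qquad\sum_{C\ni e,f}\omega(C)=O(1/n).
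\]

\step{Step 3: The nibble.}
Select each copy $C$ independently with probability $\sqrt n\,\omega(C)$. Let $\mathcal F$ be the $\ell$-graph whose vertices are the edges of $H$ and whose edges are the selected copies. By Chernoff's bound, with high probability all degrees in $\mathcal F$ are $(1+o(1))\sqrt n$, and any two vertices lie together in at most $n^{1/4}$ edges. Apply Theorem~\ref{thm:AY} with $D=\sqrt n$ to the sets $\{e\in H:S\subseteq e\}$, one for each $(k-1)$-set $S$. These have sizes between $\alpha n$ and $n$. The cycles in the resulting matching are edge-disjoint, and their union $P$ satisfies $\Delta(H-P)\le\gamma n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The lower bounds in~\cite{JK} and~\cite[Section~2]{LPS} show that $\delta_{\Cl}\ge1/2+\Omega(1/\ell)$ when $k$ does not divide $\ell$. So $\ell_0$ must depend on $\alpha$ in Theorem~\ref{thm:main}. In our proof this dependence arises only in the Packing lemma, as the absorbers exist for every $\ell>2(k^2-k)$. A better packing argument might therefore settle the following.

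\begin{question}
For fixed $k\ge4$, is $\delta_{\Cl}=1/2+O(1/\ell)$?
\end{question}

\end{document}
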